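\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ir}{\mathrm{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lm}{\mu^{\mathrm{loop}}}
\newcommand{\btb}{\mathrm{B2B}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\conn}[1]{\overset{#1}{\longleftrightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the phase transition\\ for three-dimensional Brownian loop soup clusters}
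\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jego and Lupu proved that the clusters of the Brownian loop soup in $\R^3$ undergo a phase transition, and that all the loops form one cluster as soon as the loops of diameter at least one percolate. We give a short, self-contained proof. It needs no excursion theory, fractal percolation, domination by product measures or trifurcations. Uniqueness comes from a count of mergers: the unbounded clusters meeting a box are at most of surface order in number, while the small loops have a volume order of independent chances to merge them.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\P^{x,x;t}$ for the law of the Brownian bridge in $\R^3$ that returns to its starting point $x$ at time $t$. The Brownian loop measure of Lawler and Werner \cite{LW04} is
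\begin{equation}\label{E:mu}
\lm=\int_{\R^3}\dd x\int_0^\infty\frac{\dd t}{t\,(2\pi t)^{3/2}}\,\P^{x,x;t}.
\end{equation}
For $\alpha>0$, the Poisson point process $\Lc^\alpha$ with intensity $\alpha\lm$ is called the Brownian loop soup. Its law is invariant under translations and Brownian scaling. Brownian paths in $\R^3$ can meet, so the loops group into clusters.

\begin{definition}[Clusters]
A \emph{chain} is a finite sequence of loops in which each loop meets the next. The \emph{clusters} of a collection $\Mc$ of loops are its classes for the relation of being joined by a chain in $\Mc$. For $A,B\subset\R^3$, we write $A\conn{\Mc}B$ if some cluster of $\Mc$ meets both sets.
\end{definition}

\noindent\textbf{Main difficulty and contribution.}
Every ball contains infinitely many loops. There is therefore no smallest scale at which to start an induction, and infinitely many loops cross the boundary of a box. Jego and Lupu \cite{JL26} overcame this and established the phase transition. This article gives a simpler proof of their theorem, in which the small loops do the work of connecting the large clusters.

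\subsection{Main result}

Let $\Lc^\alpha_{\ge r}$ be the set of loops of $\Lc^\alpha$ with diameter at least $r$. Following \cite{JL26}, consider the phases
\begin{align*}
\Ir_\btb&=\{\alpha>0:\P(\forall R>1,\ B(0,1)\conn{\Lc^\alpha}\partial B(0,R))>0\},\\
\Ir_\infty&=\{\alpha>0:\P(\Lc^\alpha\text{ has an unbounded cluster})>0\},\\
\Ir_u&=\{\alpha>0:\P(\Lc^\alpha\text{ has exactly one unbounded cluster})>0\},\\
\Ir_\tr&=\{\alpha>0:\P(\Lc^\alpha_{\ge1}\text{ has an unbounded cluster})>0\},
\end{align*}
and let $\alpha_\btb$, $\alpha_c$, $\alpha_u$, $\alpha_\tr$ be their respective infima.

\begin{theorem}[Phase transition, Jego--Lupu]\label{T:main}
The thresholds satisfy
\[
0<\alpha_\btb\le\alpha_c\le\alpha_u\le\alpha_\tr<\infty .
\]
Moreover $\Ir_\tr\subset\Ir_u\subset\Ir_\infty\subset\Ir_\btb$, and for every $\alpha\in\Ir_\tr$, almost surely all the loops of $\Lc^\alpha$ belong to one cluster.
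\end{theorem}

This is \cite[Theorem 1.2]{JL26}, together with the strengthening in Remark 1.3 and the single-cluster statement of that paper. We do not revisit its further theorems on the one-arm exponent and on two-sided truncations.

The proof rests on two elementary facts about $\lm$. The loops of diameter at least one that meet a ball have finite mass (Lemma~\ref{L:mass}), and the loops of diameter less than one can connect two given loops (Lemma~\ref{L:weld}). Together they give uniqueness, by the count of mergers in Proposition~\ref{P:merge} and a scaling argument. The second fact gives $\alpha_\tr<\infty$ by a Peierls bound. The first gives $\alpha_\btb>0$ by a quadratic recursion on the diameter cutoff.

\subsection{Literature review}

\noindent\textbf{The original proof.}
In \cite{JL26}, the bound $\alpha_\btb>0$ is obtained by comparison with Mandelbrot percolation, as in the planar work \cite{SW12}. It uses the theorem of \cite{CCGS91} on crossing sheets and the FKG inequality. The bound $\alpha_\tr<\infty$ uses a hitting condition on the loops and the domination theorem of \cite{LSS97}. Uniqueness uses ergodicity and the trifurcation argument of Burton and Keane \cite{BK89}. The surface estimate needed there is derived from a decomposition of $\lm$ into bubble measures, itself based on \cite{Lup18}. None of these inputs is used below.

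\medskip
\noindent\textbf{Related work.}
Cai and Ding \cite{CD25} study the intensity $1/2$ by comparison with the metric graph loop soup. Their results lead to the better bound $\alpha_\btb\ge1/2$, but depend on deep estimates for that model. Gao \cite{Gao26} has since shown that the four thresholds are equal. His proof takes the inequalities $\alpha_\btb\le\alpha_c\le\alpha_u\le\alpha_\tr$ from \cite{JL26} as an input, and obtains the reverse inequality from one-arm estimates and sprinkling.

\medskip
\noindent\textbf{Borrowed ideas.}
We keep three ideas from \cite{JL26}, with full proofs: the use of scaling in Lemma~\ref{L:01}, the Brownian germ argument of Proposition~\ref{P:single}, and the placing of one loop at each lattice site in Proposition~\ref{P:super}. The recursion in Proposition~\ref{P:sub} is Gou\'er\'e's method for Boolean models \cite{Gou08}, which he also applied to multiscale models \cite{Gou09}. Comparing surface with volume is the principle of \cite{BK89}. Tracking the number of clusters while independent connections are added is the strategy of Benjamini and Tassion \cite{BT17} for everywhere percolating subgraphs of $\Z^d$. In Proposition~\ref{P:merge}, stationarity reduces this to one telescoping sum, and the small loops supply the connections without any increase of $\alpha$.

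\medskip
\noindent\textbf{Organisation.}
Section~\ref{S:prelim} lists the textbook facts that we use. Section~\ref{S:estimates} proves the two properties of the loop measure, and Section~\ref{S:perco} deduces Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}

We write $B(x,r)$ for the open Euclidean ball and $B(r)=B(0,r)$. A \emph{box} is a product of three bounded open intervals. Loops are rooted, the root of $\wp$ being $\wp(0)$, and in set operations a path stands for its range. The loops of $\Lc^\alpha$ contained in a set $D$ form the collection $\Lc^\alpha_D$. Adding a subscript $\ge r$ or $<r$ restricts their diameter. The letter $W$ denotes a Brownian motion in $\R^3$, with law $\P_x$ when started at $x$.

A Borel set is \emph{non-polar} if, with positive probability, $W$ visits it at a positive time. This does not depend on the starting point, because $W_s$ has a positive density for every $s>0$.

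\subsection{Classical lemmas}

The restrictions of $\Lc^\alpha$ to disjoint sets of loops are independent, and intensities add when independent soups are superposed. We use two more facts on Poisson processes.
\begin{itemize}
\item[(P1)] \emph{Kolmogorov's zero-one law.} If, for every $n$, an event is almost surely determined by the loops not contained in $B(n)$, then its probability is $0$ or $1$.
\item[(P2)] \emph{Mecke's formula} \cite[Chapter 4]{LP18}. For measurable $F\ge0$,
\[
\E\sum_{\wp\in\Lc^\alpha}F(\wp,\Lc^\alpha\setminus\{\wp\})=\alpha\int\E[F(\wp,\Lc^\alpha)]\,\lm(\dd\wp).
\]
\end{itemize}
Besides the Markov property and Blumenthal's zero-one law, we use three facts on Brownian paths.
\begin{itemize}
\item[(B1)] For independent Brownian motions $W,W'$ in $\R^3$, with positive probability $W_s=W'_t$ for some $s,t>0$ (Dvoretzky, Erd\H{o}s and Kakutani; see \cite[Theorem 9.1]{MP10}).
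\item[(B2)] For $s<t$, the laws of the path on $[0,s]$ under $\P^{x,x;t}$ and under $\P_x$ are equivalent. Under $\P^{x,x;t}$, given this part of the path, the rest is a Brownian bridge.
\item[(B3)] A Brownian bridge between two points of a convex open set $D$ stays in $D$ with positive probability. In particular, the transition density $p^D_t$ of Brownian motion killed on leaving $D$ is positive on $D\times D$.
\end{itemize}

\section{Two properties of the loop measure}\label{S:estimates}

\subsection{Large loops meeting a ball}

\begin{lemma}\label{L:mass}
The mass $m=\lm(\diam\wp\ge1,\ \wp\cap B(1)\ne\varnothing)$ is finite.
\end{lemma}

\begin{proof}
Integrating over the root in \eqref{E:mu} gives
\[
m=\int_0^\infty\frac{v(t)\,\dd t}{t\,(2\pi t)^{3/2}},
\qquad v(t)=\E^{0,0;t}\big[\Vol(\wp+B(1))\,\mathbf 1_{\{\diam\wp\ge1\}}\big].
\]
Every set $A$ satisfies $\Vol(A+B(1))\le\frac{4\pi}{3}(1+\diam A)^3$. Hence $v(t)\le C\,\E^{0,0;t}[(\diam\wp)^4]=C't^2$. For $t\ge1$, write the bridge as $W_s-sW_t/t$ and cut $[0,t]$ into $\lceil t\rceil$ intervals $J$ of length at most one. The arc over $J$ has diameter at most $\diam W(J)+\|W_t\|/t$, whose third moment is bounded uniformly in $J$ and $t\ge1$. Summing over the arcs gives $v(t)\le C''t$. The integral therefore converges at both ends.
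\end{proof}

Thus a set covered by $k$ unit balls meets on average at most $km\alpha$ loops of $\Lc^\alpha_{\ge1}$. By scaling, for every $r>0$, a bounded set meets only finitely many loops of $\Lc^\alpha_{\ge r}$.

In contrast, every ball almost surely contains infinitely many loops of $\Lc^\alpha$. Indeed, by invariance $\lm(\wp\subset B(x,r))$ depends neither on $x$ nor on $r$, so it equals the total mass of $\lm$, which is infinite.

\subsection{Welding with small loops}

Call a loop $\wp$ \emph{good} if all its initial arcs $\wp([0,s])$, $s>0$, are non-polar.

\begin{lemma}\label{L:good}
Almost surely, every loop of $\Lc^\alpha$ is good.
\end{lemma}

\begin{proof}
By (B1), the event that $W([0,s])$ is non-polar has positive probability for some $s$. By scaling, this probability does not depend on $s$. The events decrease as $s\downarrow0$, so their intersection has positive probability, and hence probability one by Blumenthal's law. By (B2), $\lm$-almost every loop is good.
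\end{proof}

\begin{lemma}\label{L:one}
Let $D$ be a convex open set and let $K,K'\subset D$ be compact and non-polar. The loops contained in $D$ that meet both $K$ and $K'$ have positive $\lm$-mass.
\end{lemma}

\begin{proof}
A path that visits $K$ at a positive time stays in $D$ during some interval with positive rational endpoints around that time. So there are $0<a<b$ such that, with positive probability, $W([a,b])$ lies in $D$ and meets $K$. By the Markov property at time $a$, the function
\[
h(y)=\P_y\big(W([0,b-a])\text{ lies in $D$ and meets }K\big)
\]
is positive on a subset of $D$ of positive volume. By (B3), for every $x\in D$,
\[
\P_x\big(W([0,b])\text{ lies in $D$ and meets }K\big)\ge\int_Dp^D_a(x,y)h(y)\,\dd y>0 .
\]
The same holds for $K'$ with some time $b'$. Hence, with positive $\P_x$-probability, $W([0,b+b'])$ lies in $D$ and meets both sets. By (B2) and (B3), the whole loop does so with positive $\P^{x,x;t}$-probability whenever $t>b+b'$. Integrate over $x\in D$ and $t$.
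\end{proof}

For a box $Q$ and two deterministic loops $\wp,\wp'$, set
\[
\pi^\alpha_Q(\wp,\wp')=\P\Big(\wp\conn{\Lc^\alpha_{Q,<1}}\wp'\Big).
\]

\begin{lemma}\label{L:weld}
If $\wp$ and $\wp'$ are good loops with roots in $Q$, then $\pi^\alpha_Q(\wp,\wp')>0$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
Split $\Lc^\alpha_{Q,<1}$ into two independent copies of $\Lc^{\alpha/2}_{Q,<1}$ and condition on the first. Its loops are good and their roots are dense in $Q$. So it contains loops $\wp_1,\dots,\wp_{k-1}$ such that, with $\wp_0=\wp$ and $\wp_k=\wp'$, consecutive roots are at distance less than $1/2$.

For $0\le i<k$, apply Lemma~\ref{L:one} in $Q\cap B(\wp_i(0),1/2)$ to short initial arcs of $\wp_i$ and $\wp_{i+1}$. It shows that the loops in $Q$ of diameter less than one that meet both $\wp_i$ and $\wp_{i+1}$ have positive mass. With positive probability the second copy contains such a loop for each $i$, and then $\wp$ is connected to $\wp'$.
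\end{proof}

\section{Percolative properties: Proof of Theorem \ref{T:main}}\label{S:perco}

\subsection{Zero-one law}

For $r>0$, let $E_r=\{\forall R>r,\ B(r)\conn{\Lc^\alpha}\partial B(R)\}$. These events increase with $r$. Let $E$ be their union.

\begin{lemma}\label{L:01}
We have $\P(E_1)=\P(E)\in\{0,1\}$. The probability that $\Lc^\alpha_{\ge1}$ has an unbounded cluster is also $0$ or $1$.
\end{lemma}

\begin{proof}
By scaling, all the $E_r$ have the same probability, so $\P(E_1)=\P(E)$. For $r>n$, deleting the loops contained in $B(n)$ does not affect $E_r$: in a chain from $B(r)$ to $\partial B(R)$, keep the part after the last deleted loop. So (P1) applies to $E$.

The intersection graph of $\Lc^\alpha_{\ge1}$ is locally finite, and its infinite components are the unbounded clusters. Their existence is not affected by deleting the finitely many loops contained in $B(n)$, so (P1) applies again.
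\end{proof}

\subsection{Uniqueness of the cluster}

Let $\Uc_r$ be the set of loops that belong to unbounded clusters of $\Lc^\alpha_{\ge r}$.

\begin{proposition}\label{P:merge}
For all $\alpha,r>0$, almost surely $\Uc_r$ is contained in one cluster of $\Lc^\alpha$.
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. For a cube $Q$ and a collection $\Mc$ with $\Lc^\alpha_{\ge1}\subset\Mc\subset\Lc^\alpha$, define
\[
X_Q(\Mc)=\max\big\{\pi^\alpha_Q(\wp,\wp'):\ \wp,\wp'\in\Uc_1\text{ have roots in $Q$ and lie in different clusters of }\Mc\big\}.
\]
The maximum is over finitely many pairs, and is $0$ if there are none. It can only decrease when $\Mc$ grows.

Fix $Q$. Let $\Lambda$ be a cube with sides $n$ times as long, and let $Q_1,\dots,Q_{n^3}$ be disjoint translates of $Q$ inside $\Lambda$. We add the small loops one cube at a time:
\[
\Mc_0=\Lc^\alpha_{\ge1},\qquad\Mc_j=\Mc_{j-1}\cup\Lc^\alpha_{Q_j,<1}.
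\]
Let $N_j$ count the clusters of $\Mc_j$ that contain a loop of $\Uc_1$ with root in $\Lambda$. The set $\Uc_1$ is determined by $\Mc_0$, and the sequence $(N_j)$ is nonincreasing. Every cluster counted by $N_0$ is unbounded, so it contains a loop that meets $\partial\Lambda$. By Lemma~\ref{L:mass}, $\E[N_0]\le Cn^2$, where $C$ depends only on $\alpha$ and $Q$.

The collection $\Lc^\alpha_{Q_j,<1}$ is independent of $\Mc_{j-1}$. If it connects a pair that attains the maximum $X_{Q_j}(\Mc_{j-1})$, then two of the counted clusters merge. Therefore
\[
\E[N_{j-1}-N_j]\ \ge\ \E[X_{Q_j}(\Mc_{j-1})]\ \ge\ \E[X_{Q_j}(\Lc^\alpha)]\ =\ \E[X_Q(\Lc^\alpha)],
\]
where the equality is translation invariance. Summing over $j$ gives
\[
n^3\,\E[X_Q(\Lc^\alpha)]\le\E[N_0]\le Cn^2 .
\]
As $n$ is arbitrary, $X_Q(\Lc^\alpha)=0$ almost surely. By Lemmas~\ref{L:good} and~\ref{L:weld}, this means that no two loops of $\Uc_1$ with roots in $Q$ lie in different clusters of $\Lc^\alpha$. Let $Q$ increase to $\R^3$ along a sequence.
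\end{proof}

It remains to attach the other loops. This step is the germ argument of \cite{JL26}.

\begin{proposition}\label{P:single}
If $\alpha\in\Ir_\tr$, then almost surely $\Lc^\alpha$ consists of one cluster, which is unbounded.
\end{proposition}

\begin{proof}
The sets $\Uc_r$ increase as $r\downarrow0$. By Proposition~\ref{P:merge} with $r=1/k$, $k\ge1$, their union is almost surely contained in one cluster. Let $U=U(\Lc^\alpha)\subset\R^3$ be the set of points visited by the loops of this union. Its law is invariant under translations and dilations. By Lemmas~\ref{L:01} and~\ref{L:good}, $U$ is almost surely unbounded and non-polar. It suffices to show that every loop meets $U$.

Let $W$ start at $0$, independently of $\Lc^\alpha$, and put $T=\inf\{t>0:W_t\in U\}$. By scaling, $T$ and $2T$ have the same law, so $\P(0<T<\infty)=0$. If $W$ avoided $U$ during $(0,1]$ with positive probability, the Markov property and the non-polarity of $U$ would give $\P(1\le T<\infty)>0$. Hence $T\le1$, and so $T=0$, almost surely.

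By (B2) and translation invariance, $\P(\wp\cap U=\varnothing)=0$ for $\lm$-almost every $\wp$. By (P2), almost surely every $\wp\in\Lc^\alpha$ meets $U(\Lc^\alpha\setminus\{\wp\})$, which is a subset of $U(\Lc^\alpha)$.
\end{proof}

\subsection{Existence of the phase transition}

\begin{proposition}\label{P:super}
We have $\alpha_\tr<\infty$.
\end{proposition}

\begin{proof}
Identify $\Z^2$ with $\Z^2\times\{0\}$. For a site $x$, let $Q_x=x+(0,1)^3$. For an edge $e=\{x,y\}$, let $Q_e$ be the smallest box containing $Q_x$ and $Q_y$. Realise $\Lc^{n+1}$ as the union of $\Lc^1$ and $n$ further independent soups of intensity one. Let $\wp_x$ be a loop of largest diameter in $\Lc^1_{Q_x}$, with ties broken by the lexicographic order of the roots. Call $e$ \emph{open} if $\wp_x$ and $\wp_y$ belong to the same cluster of $\Lc^{n+1}_{Q_e,\ge\delta}$, and \emph{closed} otherwise.

Chains are finite, so
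\[
\lim_{\delta\downarrow0}\P(e\text{ is closed})\le\E\big[(1-\pi^1_{Q_e}(\wp_x,\wp_y))^n\big].
\]
By Lemmas~\ref{L:good} and~\ref{L:weld}, the right-hand side tends to $0$ as $n\to\infty$. Choose $q>0$ with $\sum_{k\ge4}k3^kq^{k/4}<1$. There are only two edges up to translation, so we can fix $n$ and then $\delta$ such that every edge is closed with probability at most $q$.

Edges without common endpoints have disjoint boxes, so their states are independent. The edges of $\Z^2$ split into four matchings, so any $k$ given edges are all closed with probability at most $q^{k/4}$. If the open cluster of the origin is finite, it is surrounded by a dual circuit that crosses only closed edges. At most $k3^k$ dual circuits of length $k$ surround the origin. By the choice of $q$, the open cluster is infinite with positive probability. In that case $\Lc^{n+1}_{\ge\delta}$ has an unbounded cluster, and scaling gives $n+1\in\Ir_\tr$.
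\end{proof}

\begin{proposition}\label{P:sub}
We have $\alpha_\btb>0$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1]$, put
\[
p(\delta)=\P\Big(B(1)\conn{\Lc^\alpha_{\ge\delta}}\partial B(2)\Big).
\]
Fix an integer $N$ such that $N$ unit balls cover $\overline{B(10)}$, and each of the spheres $\partial B(5)$ and $\partial B(10)$ is covered by $N$ unit balls centred on it. Let $H$ be the event that a loop of $\Lc^\alpha_{\ge1}$ meets $\overline{B(10)}$. Then $p(1)\le\P(H)\le Nm\alpha$. We claim that
\begin{equation}\label{E:rec}
p(\delta/5)\le N^2p(\delta)^2+Nm\alpha .
\end{equation}

Let $A_x$ be the event that the loops with diameter in $[\delta,1)$ connect $B(x,1)$ to $\partial B(x,2)$. Its probability is at most $p(\delta)$. A chain can be stopped at its first loop meeting $\partial B(x,2)$, so $A_x$ depends only on the loops of diameter less than one that meet $\overline{B(x,2)}$. Hence $A_x$ and $A_y$ are independent if $\|x-y\|\ge5$.

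By scaling, $p(\delta/5)$ is the probability that a chain in $\Lc^\alpha_{\ge\delta}$ joins $B(5)$ to $\partial B(10)$. Stop such a chain at its first loop meeting $\partial B(10)$. Unless $H$ occurs, all its loops have diameter less than one. Their union is connected, so it meets a covering ball $B(x,1)$ with $\|x\|=5$ and a covering ball $B(y,1)$ with $\|y\|=10$. Since $\|x-y\|\ge5$, it also meets $\partial B(x,2)$ and $\partial B(y,2)$, and $A_x\cap A_y$ occurs. A union bound over the $N^2$ pairs proves \eqref{E:rec}.

Now suppose that $Nm\alpha\le1/(4N^2)$. By \eqref{E:rec} and induction, $p(5^{-k})\le1/(2N^2)$ for all $k\ge0$. Every chain lies in $\Lc^\alpha_{\ge5^{-k}}$ for some $k$, so
\[
\P(E_1)\le\P\Big(B(1)\conn{\Lc^\alpha}\partial B(2)\Big)=\lim_{k\to\infty}p(5^{-k})\le\frac1{2N^2}<1 .
\]
By Lemma~\ref{L:01}, $\P(E_1)=0$. Thus no sufficiently small $\alpha$ belongs to $\Ir_\btb$.
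\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Proposition~\ref{P:single} gives the single-cluster statement and the inclusion $\Ir_\tr\subset\Ir_u$. Clearly $\Ir_u\subset\Ir_\infty$. If $\Lc^\alpha$ has an unbounded cluster then $E$ occurs, so $\Ir_\infty\subset\Ir_\btb$ by Lemma~\ref{L:01}. Taking infima orders the four thresholds. Propositions~\ref{P:super} and~\ref{P:sub} give the two strict inequalities.
\end{proof}

\end{document}
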